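\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Solving Degenerate Sparse Systems Without Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a square polynomial system whose supports have mixed volume
$M>0$. A theorem of Rojas asserts that one can quickly find at most $M$
points meeting every irreducible component of the zero set of $F$ in the
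torus. We show that this statement needs two corrections: there can be more
than $M$ disjoint components, and in characteristic $p$ one may need $p$th
roots. We then give an elementary proof of the corrected theorem, with a
better time bound. Its geometric part consists of Gauss's lemma and
dimension counts. In positive characteristic we use a larger field
extension, and more preprocessing, than were originally claimed.
\end{abstract}

\maketitle

\section{Introduction}

The $u$-resultant of a square system $F$ is a product of linear forms, one
for each root, unless $F$ is so degenerate that it vanishes. The standard
remedy \cite{CG84,Ren89,Can90,Ier89} is to deform $F$ with a parameter $s$
and keep the lowest coefficient in $s$. Rojas carried this method over to
sparse systems. Main Theorem 1 of \cite{Roj98} asserts that a deterministic
algorithm finds a point on every irreducible component of the zero set in
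the torus, using no more points than the mixed volume. Its proof uses toric
compactifications, a vanishing theorem for resultants on them, dynamic
intersection theory, the combinatorics of fills, and subresultants.

That theorem cannot be proved as stated, because two of its assertions are
false. We correct them, and prove the result with none of these five tools.
Three observations take their place.
\begin{enumerate}
\item Bernshtein's theorem factors the $u$-resultant of a generic complex
system. Gauss's lemma carries the factorization to every characteristic and
to the limit $s=0$.
\item Divisibility by the linear form of a point is a closed condition.
Dimension counts inside the torus then produce limit points on the
components.
\item Once repeated factors are removed, the coordinates of these points are
quotients of derivatives.
\end{enumerate}
It remains to choose the deformation, for the one in \cite{Roj98} can send
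the desired points to infinity.

Several ingredients are borrowed. The argument for isolated roots is an
algebraic form of Canny's \cite{Can90}. The variety $C$ in section
\ref{sub:geo} is a component of a normal cone \cite[Ch.~11]{Ful84}, though
we need no intersection theory. The derivative formula is Kronecker's (see
\cite{GLS01}). We choose the deformation by variants of the test sequences
of Heintz and Schnorr \cite{HS82} and of the Witness Theorem \cite{BCSS96},
and we evaluate resultants by the Division Method of Canny and Emiris
\cite{CE00}. Among later works, D'Andrea and Emiris \cite{DE03} compute
Rojas's perturbation faster. In characteristic zero there are probabilistic
homotopy algorithms for isolated roots \cite{JMSW09} and, with enlarged
supports, for all components \cite{HJS13}. The latter paper also observes
that the mixed volume does not bound the degree of the affine zero set. We
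have not seen our two corrections noted elsewhere.

Section \ref{sec:sum} states the results and compares them with
\cite{Roj98}. Section \ref{sec:ex} gives the counterexamples, and section
\ref{sec:back} the background. The proofs are in section \ref{sec:proofs},
apart from one operation count, which is done in section \ref{sec:cost}.

\section{Summary of Main Results}
\label{sec:sum}

Let $\K$ be algebraically closed of characteristic $p\ge0$, and put
$T:=(\K^*)^n$. Let $F=(f_1,\dots,f_n)$ have coefficients in $\K$, with the
exponents of $f_i$ in a finite set $E_i\subset\Z_{\ge0}^n$. Write $\cZ$ for
the zero set of $F$ in $T$. Put $E_{n+1}:=\{0,e_1,\dots,e_n\}$, the support
of
\[ \ell_u(x):=u_0+u_1x_1+\dots+u_nx_n. \]
The complexity parameters are those of \cite{Roj98}. Let $M_i$ be the mixed
volume of the $E_j$ with $j\ne i$, and put $M:=M_{n+1}$ and
$R:=M_1+\dots+M_{n+1}$. We assume $M>0$. Let $S$ bound the sizes of the
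$n+1$ resultant matrices recalled in section \ref{sec:back}. We put
$\omega:=2.376$ and let $\cO^*$ suppress logarithmic factors.

\subsection{The Corrected Theorem}

For finite $A\subset\Z^n$, let $\varphi_A:T\to\mathbb{P}^{\#A-1}$ send $x$
to $[x^a \mid a\in A]$. Call an irreducible component $W$ of $\cZ$
\textbf{collapsed} if $\dim\varphi_{E_i}(W)<\dim W$ for some $i$. An
isolated root is never collapsed. If every $E_i$ has an $n$-dimensional
convex hull, the maps $\varphi_{E_i}$ have finite fibers, so no component is
collapsed.

\begin{main}
\label{main:big}
We can find univariate polynomials $h\ne0$ and $h_1,\dots,h_n$ as follows,
where $\gamma:=(h_1,\dots,h_n)$ and $\theta$ ranges over the roots of $h$.
\begin{enumerate}
\addtocounter{enumi}{-1}
\item All of them have degree at most $M$.
\item Every $\gamma(\theta)$ is a root of $F$.
\item Every uncollapsed component of $\cZ$ contains some $\gamma(\theta)$.
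In particular, every isolated root in $T$ is some $\gamma(\theta)$.
\item Let $K$ be the field generated by the coefficients of $F$. The whole
computation takes place in a field $L$, which is $K$ if $p=0$. If $p>0$, it
is the perfect closure of $K\F_q$, where
$q=p^{\lceil 2\log_p((n+1)S)\rceil}$.
\end{enumerate}
The algorithm is deterministic, and uses $\cO^*(n^3MR^2S^{\omega})$
arithmetic steps and $\cO(nS^2)$ working space. If we adjoin $0$ to each
$E_i$, it also finds every isolated root in $\K^n$. If we adjoin all of
$E_{n+1}$, it finds a point on every component of $\cZ$.
\end{main}

A step is a field operation, a zero test, or the extraction of a $p$th root
in $L$. As in \cite{Roj98}, data depending only on the supports and on $p$
are prepared in advance and are not charged. There these data are the
resultant matrices and a generic system. Here they are the same matrices, a
system at which they are invertible, and, when $p>0$, the list described
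below.

\begin{rem}
The time bound in \cite{Roj98} is $\cO^*(n^4M^3R^2S^\omega)$. Assertion (2)
is claimed there for all components, and assertion (3) without the perfect
closure. Both claims are false. For $p=0$, the word ``uncollapsed'' is our
only weakening. For $p>0$ we fall short in two further respects, which we do
not know to be necessary. First, our $q$ has $S$ inside the logarithm where
\cite{Roj98} has $M$. Second, the prepared data include a list of
$\cO^*(nS)$ test systems. With high probability a random list works for all
$F$ at once, but we have no fast deterministic construction of one. The list
is not needed for isolated roots.
\end{rem}

\subsection{The Underlying Geometric Result}

Write $\Res(F,u)$ for the toric resultant of $(F,\ell_u)$, and fix $F^*$ and
$u^*$ with $\Res(F^*,u^*)\ne0$. For a nonzero form $Q(u)$ over an
algebraically closed field $\Omega$, put
\[ Z(Q):=\{x\in\Omega^n \mid \ell_u(x)\text{ divides }Q\}. \]

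\begin{dfn}
Choose a maximal affinely independent subset $A_i$ of each $E_i$, and let
$\cG$ be the space of systems with supports in $A_1,\dots,A_n$. For
$G\in\cG$ put $F_s:=F+sG+s^2F^*$ and write
\[ \Res(F_s,u)=s^{k_G}P_G(u)+(\text{higher powers of }s),\qquad P_G\ne0. \]
This is possible because the top coefficient in $s$ is $\Res(F^*,u)\neq0$.
Let $\bG$ be the system with the supports $A_i$ and indeterminate
coefficients. Call $G$ \textbf{good} if $k_G=k_\bG$ and
$\deg_{u_i}P_G=\deg_{u_i}P_\bG$ for $i=0,\dots,n$.
\end{dfn}

Note that $k_G\ge k_\bG$ always, and that in case of equality $P_G$ is the
specialization of $P_\bG$ at $G$.

\begin{main}
\label{main:pert}
For every $G\in\cG$ the following hold.
\begin{enumerate}
\item $P_G$ is a product of $M$ linear forms, and $Z(P_G)$ consists of roots
of $F$.
\item $Z(P_G)$ contains every isolated root of $F$ in $T$. If $0\in E_i$ for
all $i$, it contains every isolated root in $\K^n$.
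\item If $G$ is good, then $Z(P_G)$ meets every uncollapsed component of
$\cZ$.
\end{enumerate}
\end{main}

\section{Examples}
\label{sec:ex}

In each example $E_i$ is the support of $f_i$.

\subsection{More Components than the Mixed Volume}

Take $d\ge2$, nonzero in $\K$, and
\[ F=\bigl(x-1,\ \ (x-1)(y-1),\ \ y^d-1+(x-1)z\bigr). \]
In a generic system with these supports, the three equations determine $x$,
$y$ and $z$ in turn, each linearly. So $M=1$. But $\cZ=\{x=1,\ y^d=1\}$
consists of $d$ disjoint punctured lines, and an $h$ of degree at most $1$
supplies at most one point. (Allowing $h=0$ does not help: $\gamma$ then
traces a point or a line, whose part in $T$ must lie in a single component.)
Thus assertions (0)--(2) of \cite[Main Theorem 1]{Roj98} are incompatible.
All $d$ lines are collapsed by $\varphi_{E_1}$.

\subsection{An Imperfect Field}

Take $p=11$ and $F=(x^p-a,\ y^p-b)$, with $a,b$ algebraically independent
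over $\F_p$. Here $M=121$, and \cite{Roj98} promises $h,h_1,h_2$ over an
extension $K'$ of $K=\F_p(a,b)$ of degree $\lceil2\log_{11}363\rceil=5$.
The field $K'(a^{1/p},b^{1/p})$ would then lie in a simple algebraic
extension $K'(\theta)$, and so would itself be simple over $K'$. This is
impossible: it has degree $p^2$, and the $p$th power of each of its elements
lies in $K'$.

\subsection{Why the Deformation Must Be Chosen}

Take $F=(1+x-y,\ 1+x-y)$. The construction by fills in \cite{Roj98} allows
the deformation $F-s(1+x,\ 1+y)$. Its only root is $x=y=1/s-1$, which
escapes to infinity as $s\to0$. So the line $\cZ$ is missed, although it is
not collapsed. Our term $sG$ is there to prevent this.

\section{Resultants and Specialization}
\label{sec:back}

We use three standard facts. The first two apply because $M>0$ and $E_{n+1}$
generates $\Z^n$, which also gives $M_i\ge1$ for all $i$.
\begin{enumerate}
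\item[(I)] \cite[\S1]{Stu94} The resultant $\Res$ is a nonzero integer
polynomial in the coefficients of $n+1$ polynomials with supports
$E_1,\dots,E_{n+1}$. It is homogeneous of degree $M_i$ in those of the
$i$th, and it vanishes at every complex system with a root in
$(\mathbb{C}^*)^n$.
\item[(II)] \cite{CE00}, \cite[\S3]{Stu94}, \cite[\S4]{DJS23} For each
$i\le n+1$ there is a square \textbf{resultant matrix} $\sA_i$ whose rows
are coefficient vectors of monomial multiples of these polynomials, exactly
$M_i$ rows coming from the $i$th. Its determinant is $\Res$ times an integer
polynomial free of the coefficients of the $i$th. The determinant is nonzero
in every characteristic, since in the Canny--Emiris construction the product
of the diagonal entries is an initial term.
\item[(III)] \cite{Ber75} A generic complex system with supports
$E_1,\dots,E_n$ has exactly $M$ distinct roots in $(\mathbb{C}^*)^n$.
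\end{enumerate}
Since $\Res$ divides $\det\sA_i$, we have $n<R\le S$ and $\#E_i\le S$. So
$F$ has $m\le nS$ coefficients.

Let $\Gamma:=\{1,\dots,(n+1)^2S^2\}$ if $p=0$, and $\Gamma:=\F_q$ otherwise.
All interpolation nodes and trial values will come from $\Gamma$. Since
$\prod_i\det\sA_i$ has degree less than $\#\Gamma$, we may take $(F^*,u^*)$
with coefficients in $\Gamma$ so that every $N_i:=\sA_i(F^*,u^*)$ is
invertible.

\begin{lemma}
\label{lem:van}
Over any field, $\ell_u(x)$ divides $\Res(F,u)$ whenever $x$ is a root of
$F$ with nonzero coordinates. If $0\in E_i$ for all $i$, zero coordinates
are allowed.
\end{lemma}

\begin{proof}
Write $f_i=\sum_a c_{i,a}x^a$, and pick $a_i\in E_i$, with $a_i=0$ if
possible. In $\Res$, substitute $c_{i,a_i}=-\sum_{a\ne a_i}c_{i,a}x^{a-a_i}$
and $u_0=-\sum_{i\ge1}u_ix_i$. By (I), the resulting Laurent polynomial over
$\Z$ is zero. This identity holds in every field, and it involves no
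negative exponents when all $a_i=0$.
\end{proof}

\begin{lemma}
\label{lem:spec}
Let $B$ be a subring of an algebraically closed field $\Omega$, and let
$\phi$ be a homomorphism from $B$ to an algebraically closed field. Suppose
that $Q\in B[u]$ is a product of linear forms over $\Omega$, and that
$\phi(Q)\ne0$. Then $\phi$ extends to a ring $V\subseteq\Omega$ with these
properties.
\begin{enumerate}
\item[(a)] $\phi(Q)$ is a product of linear forms, and
$Z(\phi(Q))=\phi(Z(Q)\cap V^n)$.
\item[(b)] If $\deg_{u_i}\phi(Q)=\deg_{u_i}Q$ for all $i$, then each point
of $Z(Q)$ with nonzero coordinates lies in $V^n$, and its image has nonzero
coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\phi$ to a valuation ring $V$ of $\Omega$ so that its kernel is the
maximal ideal \cite[5.19, 5.21]{AM69}. Write $Q=e\prod_j\lambda_j$, where
each linear form $\lambda_j$ has coefficients in $V$, one of them equal to
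$1$. As $\prod_j\phi(\lambda_j)\ne0$, some coefficient of $\prod_j\lambda_j$
is a unit. Hence $e\in V$ and $\phi(Q)=\phi(e)\prod_j\phi(\lambda_j)$. Now
$\phi(\lambda_j)$ involves $u_0$ exactly when $\lambda_j$ is proportional to
some $\ell_u(\zeta)$ with $\zeta\in V^n$. This gives (a). The degree in
$u_i$ counts the factors involving $u_i$. So the hypothesis of (b) makes
every nonzero coefficient of every $\lambda_j$ a unit, and (b) follows.
\end{proof}

To evaluate $P_G$ at a point $u$, we deform $u$ as well. The polynomial
\[ \rho_{G,u}(s):=\Res(F_s,\ u+s^2u^*) \]
is divisible by $s^{k_G}$, and its coefficient of $s^{k_G}$ is $P_G(u)$. The
following count is proved in section \ref{sec:cost}.

\begin{lemma}
\label{lem:eval}
For $G$ and $u$ over $L$, and up to a fixed nonzero factor, we can compute
\textup{(a)} one $\rho_{G,u}$ in $\cO^*(nS^\omega)$ steps, and \textup{(b)}
any $S$ of them in $\cO^*(nR^2S^\omega)$ steps. Both use $\cO(nS^2)$ space.
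\end{lemma}

\section{Linear Factors and the Proofs of the Main Theorems}
\label{sec:proofs}

We first deduce Main Theorem \ref{main:big} from Main Theorem
\ref{main:pert}.

\subsection{From Linear Factors to Univariate Polynomials}
\label{sub:uni}

Fix $G$ over $L$ and put $Z:=Z(P_G)$. A nonzero linear form vanishes at
$(1,\eps,\dots,\eps^n)$ for at most $n$ values of $\eps$. So $k_G$ is the
least order of $\rho_{G,u}$ at $nM+1$ such points $u$, and once it is known
we can evaluate $P_G$.

For $v\in L^n$, interpolate $P_G(t,-v)$ from $M+1$ values of $t$. If it is
nonzero, let $h_v(t)$ be its monic square-free part, whose roots are the
numbers $v\cdot x$ with $x\in Z$. Since $L$ is perfect, gcds with
derivatives and $p$th roots give $h_v$ in $\cO(M^3)$ steps. Call $v$
\textbf{separating} if $P_G(t,-v)\ne0$ and $\deg h_v=\#Z$. In that case
$h_v(t)$ equals
\[ \chi(t,v):=\prod_{x\in Z}(t-v\cdot x). \]
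The other $v$ form a union of at most $M+\binom M2\le M^2$ hyperplanes
through the origin: one for each factor of $P_G$ free of $u_0$, and one for
each pair of points of $Z$. This justifies the following steps.
\begin{itemize}
\item[\textbf{Step 1}] Try $v=(1,\eps,\dots,\eps^{n-1})$ for $nM^2$ values
of $\eps$. One of these is separating, so any that maximizes $\deg h_v$ is
separating. Keep it and set $h:=h_v$.
\item[\textbf{Step 2}] For each $i$, try $M^2+M+1$ points $v+ye_i$. At least
$M+1$ are separating, and we recognize them by their degree. Interpolate
$\chi(t,v+ye_i)$ in $y$, and let $\chi_i(t)$ be the coefficient of $y$.
\item[\textbf{Step 3}] Set $h_i:=-\chi_i/h' \bmod h$. (If $h=1$, set
$h_i:=0$.)
\end{itemize}
At the simple root $\theta=v\cdot x$ of $h$, the product rule gives
$\chi_i(\theta)=-x_ih'(\theta)$. So the points $\gamma(\theta)$ are exactly
the points of $Z$.

We used $\cO(nM^3)$ values of $P_G$. By Lemma \ref{lem:eval}(a) the cost is
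$\cO^*(n^2M^3S^\omega)$, which is within our bound because $M\le R$. Thus
any $G$ over $L$, even $G=0$, gives all of Main Theorem \ref{main:big}
except the claims about components of positive dimension.

\subsection{Finding a Good Deformation}

For those claims we need a good $G$. Regard $\Res(F_s,u)$ as a polynomial in
$s$ and $u$ whose coefficients are polynomials in $(F,G)$. Let $\Phi(F,G)$
range over the nonzero products of $n+1$ of these coefficients. Each $\Phi$
has degree at most $d:=(n+1)S$, and their number $\nu$ satisfies
$\log\nu=\cO(n^2\log S)$.

Given $F$, choose for each $i$ a term of $P_\bG$ of highest degree in $u_i$,
and multiply the coefficients of these terms. This gives a $\Phi$ such that
$\Phi(F,\cdot)\ne0$ and every $G$ with $\Phi(F,G)\ne0$ is good. So the
following list contains a good $G$ for every $F$.

\begin{lemma}
\label{lem:list}
There is a list of $\cO(nS\log S)$ systems $G\in\cG$, with coefficients in
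$\Gamma$, such that no nonzero polynomial $\Phi(F,\cdot)$ vanishes on the
whole list.
\end{lemma}

\begin{proof}
Draw the systems at random. For each $\Phi$ we keep a finite family of
irreducible varieties $Y\subseteq\K^m$, covering those $F$ for which
$\Phi(F,\cdot)$ is nonzero but vanishes on the list so far. Start with
$Y=\K^m$. On drawing $G$, replace each $Y$ by the components of
$Y\cap\{\Phi(\cdot,G)=0\}$, and discard any component on which
$\Phi(F,\cdot)$ is always zero.

Give $Y$ the weight $(4d)^{\dim Y}\deg Y$. Since $\#\Gamma\ge4d$, the
Schwartz--Zippel lemma shows that $Y$ is left intact with probability at
most $1/4$. Otherwise, by B\'ezout's inequality, its replacements have at
most a quarter of its weight in total. So each draw at least halves the
expected total weight, which starts at $\nu(4d)^m$. After
$j\geq2\log_2(\nu(4d)^m)$ draws, all the families are empty with probability
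at least $1-2^{-j/2}$.
\end{proof}

For each listed $G$, use $nM+1$ evaluations as before to find $k_G$ and a
point $w$ with $P_G(w)\ne0$. No factor of $P_G$ vanishes at $w$. Hence
$\deg_{u_i}P_G$ is the degree of $P_G$ on the line through $w$ in the $u_i$
direction, which $M+1$ further values determine. Among the $G$ with least
$k_G$, keep one that maximizes $\sum_i\deg_{u_i}P_G$. The list contains a
good system and specialization cannot raise a degree, so this $G$ is good.

We treat the list in $\cO(n\log S)$ groups of $S$ systems. Each group needs
$\cO(nM)$ calls to Lemma \ref{lem:eval}(b), and each system needs
$\cO(n^2+R)$ storage. The total is $\cO^*(n^3MR^2S^\omega)$ steps and
$\cO(nS^2)$ space. Applying section \ref{sub:uni} to the chosen $G$ proves
Main Theorem \ref{main:big}. \qed

\begin{rem}
For $p=0$ an explicit list can replace Lemma \ref{lem:list}. Let $c$ run
over $2$ and the coefficients of $F$. Put $\eps=c^{9S^4}$, and give $G$ the
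coefficients $\eps,\eps^{d+1},\eps^{(d+1)^2},\dots$, which repeated squaring
computes in $\cO(n^2\log S)$ steps.

Indeed, this substitution turns a nonzero $\Phi(F,\cdot)$ into a nonzero
polynomial $\Psi(\eps)$. To show that some $c^{9S^4}$ is not a root, we may
specialize the coefficients of $F$ to algebraic numbers, keeping
$\Psi\neq0$. Since $\Res$ divides $\det\sA_1$, Mahler's inequality
\cite{Mah62} bounds the sum of the absolute values of its coefficients by
$2^{(n+1)S^2}S!$. The same sum for $\Phi$ is therefore at most $2^{7S^4}$.
Let $\eta\ge1$ be the largest logarithmic Weil height, in base $2$, of the
numbers $c$. Cauchy's root bound at every place shows that each root of
$\Psi$ has height at most $dm\eta+7S^4+1<9S^4\eta$. But one of the
$c^{9S^4}$ has height $9S^4\eta$.
\end{rem}

\subsection{Dimension Counts and the Proof of Main Theorem \ref{main:pert}}
\label{sub:geo}

\mbox{}

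\noindent\textbf{Assertion (1).}
Take a complex system with algebraically independent coefficients $c$. By
(III) and Lemma \ref{lem:van}, its $M$ roots $\zeta$ give $M$ distinct
factors $\ell_u(\zeta)$ of its $u$-resultant. By (I) there are no others.
Apply Lemma \ref{lem:spec}(a) to the map $\Z[c]\to\overline{\K(s)}$ sending
this system to $F_s$. We find that
\[ H(s,u):=s^{-k_G}\Res(F_s,u) \]
is a product of $M$ linear forms over $\overline{\K(s)}$, and that $Z(H)$
consists of roots of $F_s$. Apply the lemma again, to the map $\K[s]\to\K$
with $s\mapsto0$. It sends $H$ to $P_G$ and $F_s$ to $F$, which proves (1).

\medskip\noindent\textbf{Assertion (2).}
The form $\ell_u(x)$ divides $H(s,u)$ exactly when $H$ vanishes on putting
$u_0=-\sum_{i\geq1}u_ix_i$. This is a closed condition on $(x,s)$. So Lemma
\ref{lem:van} gives
\begin{equation}
\label{eq:closed}
\ell_u(x)\text{ divides }H(s,u)\text{ on the closure of }
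\{F_s(x)=0,\ s\ne0\}.
\end{equation}
Let $x_0$ be an isolated root. Any component through $(x_0,0)$ of
$\{F_s(x)=0\}\subseteq T\times\K$ has positive dimension, as there are only
$n$ equations. It cannot lie in $\{s=0\}$, because $x_0$ is isolated. Hence
\eqref{eq:closed} applies at $(x_0,0)$, and $x_0\in Z(P_G)$. If $0\in E_i$
for all $i$, the same proof works with $\K^n$ in place of $T$.

\medskip\noindent\textbf{Assertion (3).}
Now let $G$ vary too, and define $H$ with $k_\bG$ in place of $k_G$. Then
\eqref{eq:closed} holds in $T\times\cG\times\K$ for the same reason.

Let $W$ be an uncollapsed component. Since $A_i$ and $E_i$ have the same
affine span, each ratio of monomials from $E_i$ is algebraic over the ratios
from $A_i$. So $\dim\varphi_{A_i}(W)=\dim W$. We can therefore choose
$x_0\in W$, lying on no other component, such that the set
\[ \Sigma:=\{x\in W \mid \varphi_{A_i}(x)=\varphi_{A_i}(x_0)
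   \text{ for some }i\le n\} \]
is finite.

Put $r:=\dim\cG$. Solving for one coefficient in each polynomial of $G$, we
can use $x$, $y:=G(x)$ and the other $r-n$ coefficients as coordinates on
$T\times\cG$. The set $\{F_s(x)=0,\ s\ne0\}$ then becomes $X\times\K^{r-n}$,
where
\[ X:=\{(x,y,s)\in T\times\K^n\times\K \mid
   s\ne0,\ y=-F(x)/s-sF^*(x)\}. \]
This $X$ is irreducible of dimension $n+1$, and its closure $\bar X$
contains $(x_0,0,0)$. Let $C\subseteq T\times\K^n$ be a component of
$\bar X\cap\{s=0\}$ through $(x_0,0)$, so that $\dim C=n$. Since $F$
vanishes on $C$, the projection of $C$ to $T$ is an irreducible subset of
$\cZ$ containing $x_0$. It thus lies in $W$. Put
\[ I:=\{(x,G) \mid (x,G(x))\in C\}\cong C\times\K^{r-n}, \]
an irreducible subvariety of $W\times\cG$ of dimension $r$.

We claim that $I\to\cG$ is dominant. It suffices to find one finite nonempty
fiber. Let $\cG_0:=\{G \mid G(x_0)=0\}$, of dimension $r-n$. Each fiber over
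$\cG_0$ contains $x_0$. For $x\in W\setminus\Sigma$, evaluation at $x$ and
evaluation at $x_0$ are independent functionals on the polynomials supported
in $A_i$. So prescribing $G(x)$ imposes $n$ independent conditions on
$\cG_0$. The pairs $(x,G)\in I$ with $G\in\cG_0$ and $x\notin\Sigma$ thus
form a set of dimension at most $\dim C+(r-2n)=\dim\cG_0$. As $\Sigma$ is
finite, a general $G\in\cG_0$ has a finite fiber, which proves the claim.

Consequently $I$ has a point $(\zeta,\bG)$ over
$\Omega:=\overline{\K(\bG)}$. The point $\zeta$ has nonzero coordinates and
satisfies the equations of $W$, and $\zeta\in Z(P_\bG)$ by
\eqref{eq:closed}. By assertion (1) over $\Omega$, the form $P_\bG$ is a
product of linear forms. If $G$ is good, both parts of Lemma \ref{lem:spec}
apply to the specialization $\phi:\K[\bG]\to\K$ at $G$. They give
$\phi(\zeta)\in W\cap Z(P_G)$. \qed

\section{The Cost of Evaluating Resultants}
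\label{sec:cost}

It remains to prove Lemma \ref{lem:eval}. Over any field, products, inverses
and characteristic polynomials of matrices of size $\cO(S)$ can be computed
deterministically in $\cO^*(S^\omega)$ steps and $\cO(S^2)$ space
\cite{CW90,Kel85}.

By homogeneity, the coefficients of $\rho_{G,u}$ are, in reverse order,
those of the resultant of
\[ (F^*+\sigma G+\sigma^2F,\ \ \ell_{u^*}+\sigma^2\ell_u). \]
This resultant has degree at most $2R$ in $\sigma$, so we work modulo
$\sigma^{2R+1}$. Pass from $(F^*,\ell_{u^*})$ to this system by changing one
polynomial at a time. Let $\sB_i$ and $\sB_i'$ be the values of $\sA_i$ just
before and just after the $i$th change. Both reduce to the invertible matrix
$N_i$ at $\sigma=0$. By (II), that change multiplies the resultant by
$\det\sB_i'/\det\sB_i$. Up to the factor $\Res(F^*,u^*)$, we therefore want
\[ \prod_{i=1}^{n+1}\frac{\det\sB_i'}{\det\sB_i}. \]

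\noindent\textbf{Part (a).}
Each of these matrices has the form $N+\sigma D_1+\sigma^2D_2$ with $N=N_i$.
Its determinant is $\det N$ times the reversed characteristic polynomial of
\[ \begin{pmatrix}-N^{-1}D_1&-N^{-1}D_2\\ \mathrm{Id}&0\end{pmatrix}. \]
So $2(n+1)$ characteristic polynomials suffice.

\medskip\noindent\textbf{Part (b).}
If $S\le R^2$, repeat (a). Suppose $S>R^2$. The matrices $\sB_i$ and
$\sB_i'$ differ in only $M_i$ rows. If $J$ consists of the corresponding
columns of the identity, the $i$th quotient is thus the $M_i\times M_i$
determinant $\det(J^{\mathsf T}\sB_i'\sB_i^{-1}J)$. With
$\sB_i=N+\sigma D_1+\sigma^2D_2$, the coefficients of
$\sB_i^{-1}J=\sum_jU_j\sigma^j$ satisfy
\[ U_{-1}=0,\qquad U_0=N^{-1}J,\qquad
   U_j=-N^{-1}(D_1U_{j-1}+D_2U_{j-2}). \]
Each coefficient of $\sB_i$ or $\sB_i'$ is the sum of a matrix independent
of $(G,u)$ and a matrix with at most $n+1$ nonzero entries per row. This is
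why we restricted $G$ to the supports $A_i$.

Treat $\lfloor S/R\rfloor$ pairs $(G,u)$ at once. Placed side by side, their
matrices $U_j$ have at most $S$ columns, even summed over $i$. For each
$j\le2R$, the recurrences and the products with the $\sB_i'$ therefore take
$\cO(n)$ products of $S\times S$ matrices, and $\cO(nS^2)$ steps for the
sparse parts. There are $\cO(R)$ batches, for a total of
$\cO^*(nR^2S^\omega)$ steps.

The small matrices are congruent to the identity modulo $\sigma$, so
Gaussian elimination needs no pivoting. With fast multiplication of series
it takes $\cO^*(R^4)$ steps per pair, and $SR^4\le R^2S^2$. Finally, we
store the $N_i^{-1}$, the last three $U_j$, and the small matrices of one
batch. The latter have $\cO((S/R)R^3)=\cO(S^2)$ coefficients, so $\cO(nS^2)$
space suffices. \qed

\end{document}
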